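\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Hardy}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the endpoint multiplier theorem]{A short proof of the endpoint multiplier theorem for Schr\"odinger operators with Kato class potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

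\begin{document}

\begin{abstract}
We give a short proof of Beceanu and Goldberg's H\"ormander--Mihlin theorem for $H=-\Delta+V$ on $\R^3$. The potential belongs to the closure of the test functions in the global Kato norm, and $H$ may have negative eigenvalues.

We recover the weak $(1,1)$, $L^p$, kernel, and Hardy space bounds, the last under a weaker hypothesis on the multiplier. The argument needs no dispersive estimates, no heat kernel bounds, and no decay of eigenfunctions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns spectral multipliers of $H=-\Delta+V$ on $\R^3$, where the real potential $V$ is measured in the global Kato norm
$$
\|V\|_\K:=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|\dd x}{|x-y|}.
$$
Its purpose is to derive the main theorem of Beceanu and Goldberg \cite[Theorem 1.1]{bg5} directly from textbook facts.

\subsection{Main result}
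Write $\K$ for the space of functions of finite Kato norm and $\K_0$ for the closure of $C_c^\infty(\R^3)$ in $\K$. The following hypothesis, which is that of \cite{bg5}, is in force throughout.

\begin{assumption}\label{ass}
$V\in\K_0$ is real-valued, and $H$ has neither an eigenvalue in $[0,\infty)$ nor a resonance at $0$.
\end{assumption}

As in \cite{bg1}, the condition at zero excludes nonzero solutions of $u+(-\Delta)^{-1}Vu=0$ such that $\langle x\rangle^{-\sigma}u\in L^2$ for all $\sigma>\frac12$. Negative eigenvalues are allowed. For a function $m$ on $(0,\infty)$, the operator $m(\sqrt H)=m(\sqrt H)P_c$ is understood to vanish on the corresponding eigenspaces.

Fix a smooth function $\phi$, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$.

\begin{theorem}[Main Theorem]\label{main}
Under Assumption \ref{ass}, let $s>\frac32$ and let $m:(0,\infty)\to\C$ obey H\"ormander's condition
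\begin{equation}\label{hor}
M_s:=\sup_{j\in\Z}\|\phi(\lambda)m(2^j\lambda)\|_{H^s}<\infty.
\end{equation}
Then $T=m(\sqrt H)$ has the following properties.
\begin{enumerate}
\item[(i)] $T$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$.
\item[(ii)] Away from the diagonal, $T$ is given by a kernel $T(x,y)\in L^\infty_yL^{1,\infty}_x$.
\item[(iii)] If also $V\in L^{3/2,\infty}$, then $TH(-\Delta)^{-1}$ maps the Hardy space $\Hardy$ boundedly into $L^1$.
\end{enumerate}
Each of these norms is at most $CM_s$, with $C$ independent of $m$.
\end{theorem}

In (iii), $H(-\Delta)^{-1}=I+V(-\Delta)^{-1}$ is a bounded operator on $L^1$, and $T$ acts on $L^1$ by (i).

\begin{observation}
In \cite{bg5}, part (iii) is proved under Mihlin's condition $|m^{(k)}(\lambda)|\le C_2\lambda^{-k}$, $k=0,1,2$. This implies $M_2\les C_2$, so Theorem \ref{main} contains that statement.
\end{observation}

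Earlier, the $L^p$ bounds were proved for $V\in\K_0\cap L^{3/2,\infty}$, by Hong \cite{hong} when $s>2$ and in \cite{bg3} when $s>\frac32$. The only proof of the endpoint bounds known to us in the present generality is that of \cite{bg5}. It starts from two time-integrated estimates for the kernel of the wave propagator, obtained in \cite{bg2,bg3} by an operator-valued Wiener theorem, and from the exponential decay of bound states. It continues with gradient bounds for a modified cosine propagator and an infinite sequence of Calder\'on--Zygmund decompositions. None of these steps is needed here.

\subsection{The method and its sources}
We use two properties of $H$: the finite speed of wave propagation, and a Plancherel estimate for the $L^1\to L^2$ norm of $F(\sqrt H)$. The latter only requires the Fredholm alternative at each energy, with a uniform bound.

For non-negative operators, the passage from such properties to multiplier theorems is well established; see Duong--Ouhabaz--Sikora \cite{dos}, Guillarmou--Hassell--Sikora \cite{ghs}, and Chen--Ouhabaz--Sikora--Yan \cite{cosy}. Our argument follows that pattern. To estimate a kernel at distance $r$ from the diagonal, one subtracts from the symbol an entire function of exponential type $r$, as in Cheeger--Gromov--Taylor \cite{cgt}. Those theorems do not apply when $H$ has an eigenvalue $-\mu^2$, because the entire function then gets evaluated at $i\mu$, where it can be exponentially large in $r$.

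The additional idea is to choose the entire function divisible by a fixed polynomial that vanishes at these points. On a dyadic interval the polynomial is essentially constant, so the approximation is as good as before, and the bound states drop out exactly (Lemma \ref{tail}). Part (ii) follows at once. Parts (i) and (iii) both follow from one estimate for $THu$, where $u$ is supported in a ball (Lemma \ref{atom}).

The remaining devices are also borrowed. Using a function of the operator in place of averaging in the Calder\'on--Zygmund decomposition is the method of Hebisch \cite{heb} and Duong--McIntosh \cite{dumc}, here in the compactly supported form used by Sikora \cite{sik}. Functions of the form $Hu$ are the atoms of Hofmann--Lu--Mitrea--Mitrea--Yan \cite{hlmmy}; see \cite{chen} for multipliers acting on them. For a class of non-negative potentials, Dziuba\'nski and Preisner \cite{dzpr} showed that $I+V(-\Delta)^{-1}$ carries $\Hardy$ onto the Hardy space of $H$.

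\subsection{Notations}
Implicit constants may depend on $V$, $s$, and fixed cutoff functions. In addition:
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, $H^s$ and $H^{\pm1}$ are Sobolev spaces, and $\B(X,Y)$ is the space of bounded operators from $X$ to $Y$.
\item $|E|$ is Lebesgue measure, $cB$ is the concentric dilate of a ball or cube $B$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\item For $\im z\ge0$, $R_z$ is convolution with $e^{iz|x|}/(4\pi|x|)$. Thus $R_z=(-\Delta-z^2)^{-1}$ if $\im z>0$, and $R_0=(-\Delta)^{-1}$.
\item An operator $A$ is \emph{$r$-local} if $\supp Af$ always lies within distance $r$ of $\supp f$.
\item $PW_r$ is the space of even entire functions of exponential type at most $r$ that are square integrable on $\R$. By the Paley--Wiener theorem, these are the functions $\int_0^r b(t)\cos(t\lambda)\dd t$ with $b\in L^2$.
\item For even entire $F$, the operator $F(\sqrt H)$ is defined on the whole spectrum of $H$. It acts as $F(i\mu)$ on an eigenspace with eigenvalue $-\mu^2$.
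\end{itemize}

\section{Preliminaries}

This section proves the two properties of $H$ mentioned above. For $W\in\K$ and $\im z\ge0$,
\begin{equation}\label{kato}
\|WR_zg\|_1\le\frac{\|W\|_\K}{4\pi}\|g\|_1,\qquad
\|R_zg\|_\infty\le\frac{\|g\|_\K}{4\pi},\qquad
\int|W||u|^2\le\frac{\|W\|_\K}{4\pi}\|\nabla u\|_2^2.
\end{equation}
The first two bounds are read off the kernel. The third follows from Schur's test for $|W|^{1/2}R_0|W|^{1/2}$, with test function $|W|^{1/2}$.

Fix a real splitting $V=V_1+V_2$ with $V_1\in C_c^\infty$ and $\|V_2\|_\K\le2\pi$. By \eqref{kato}, $H$ is self-adjoint with form domain $H^1$, and $H\ge-\frac12\Delta+V_1$. The operator on the right has a negative spectral subspace of finite dimension \cite[Theorem XIII.10]{rs}, so by the min-max principle $H$ does too. Let $-\mu_1^2,\dots,-\mu_N^2$ be the negative eigenvalues of $H$, and set
\begin{equation}\label{q}
q(\lambda)=\prod_{k=1}^N\Big(1+\frac{\lambda^2}{\mu_k^2}\Big),
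\end{equation}
with $q=1$ if there are none.

\begin{lemma}[Finite speed of propagation]\label{speed}
If $F\in PW_r$, then $F(\sqrt H)$ is $r$-local.
\end{lemma}
\begin{proof}
It suffices to show that $\cos(t\sqrt H)$ is $t$-local for $t>0$. For a potential in $C_c^\infty$ this is the classical domain of dependence property of the wave equation. Let such potentials converge to $V$ in $\K$. By \eqref{kato}, the corresponding Hamiltonians $H_n$ converge to $H$ in $\B(H^1,H^{-1})$, so they have a common lower bound and converge in the norm resolvent sense. Hence $\cos(t\sqrt{H_n})\to\cos(t\sqrt H)$ strongly \cite[Theorems VIII.25 and VIII.20]{rs}, and strong limits preserve locality.
\end{proof}

The Plancherel estimate rests on two elementary facts about $R_z$.

\begin{lemma}\label{free}
Let $z=\lambda+i\epsilon$ with $\lambda,\epsilon\ge0$, let $g\in L^1$, and put $u=R_zg$.
\begin{enumerate}
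\item[(a)] If $\epsilon>0$, then $u\in L^2$ and
$$
2\lambda\epsilon\|u\|_2^2=J_z(g):=\iint\frac{e^{-\epsilon|x-y|}\sin(\lambda|x-y|)}{4\pi|x-y|}\,g(y)\overline{g(x)}\dd y\dd x.
$$
\item[(b)] If $f:=g+Vu\in L^2$, then $g\in\K$ and $u\in L^\infty$. If moreover $u\in L^2$, then $u$ is in the domain of $H$ and $(H-z^2)u=f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $R_z$ is convolution with an $L^2$ function, and the formula is the resolvent identity $R_z-R_z^*=4i\lambda\epsilon R_z^*R_z$.

(b) Both $f$ and $V_1u$ lie in $L^1\cap L^2\subset\K$. By \eqref{kato}, $V_2R_z$ has norm at most $\frac12$ on $L^1$ and on $\K$. Therefore
$$
g=(I+V_2R_z)^{-1}(f-V_1u)\in L^1\cap\K,
$$
and $u\in L^\infty$. Also $g\in H^{-1}$, since $\int|g\varphi|\les\|g\|_1^{1/2}\|g\|_\K^{1/2}\|\nabla\varphi\|_2$ by Cauchy--Schwarz and \eqref{kato}. If $u\in L^2$, the equation $(-\Delta-z^2)u=g$ now gives $u\in H^1$ and $Hu=z^2u+f\in L^2$.
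\end{proof}

The next lemma is known \cite{bg1,gol2}; we prove it to keep the paper self-contained. The treatment of positive energies is that of Goldberg and Schlag \cite{gs}. For integration over ellipsoids in this context, see \cite{gol1}.

\begin{lemma}\label{lap}
For some $\epsilon_0>0$, the operators $I+VR_z$ have uniformly bounded inverses on $L^1$ in the half-strip $\re z\ge0$, $0\le\im z\le\epsilon_0$.
\end{lemma}
\begin{proof}
We claim that, as operators on $L^1$, the $VR_z$ are compact, depend uniformly continuously on $z$, and satisfy $\|(VR_\lambda)^2\|\to0$ as $\lambda\to+\infty$. By \eqref{kato} these properties pass to limits in $\K$, so in checking them we may take $V\in C_c^\infty$.

Then $VR_z$ maps $L^1$ boundedly into $W^{1,1}$ functions with a fixed compact support, so it is compact. Also $\|VR_z-VR_{z'}\|\le|z-z'|\,\|V\|_1$. For the third property, fix $x,y$, choose axes in which these points are $(\pm d/2,0,0)$, and use the prolate spheroidal coordinates
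$$
w=\tfrac12\big(\rho\omega_1,\sqrt{\rho^2-d^2}\,\omega_2,\sqrt{\rho^2-d^2}\,\omega_3\big),\qquad \rho>d,\ \omega\in S^2.
$$
Here $|x-w|+|w-y|=\rho$ and $dw=\frac12|x-w||w-y|\dd\rho\dd\omega$, so
$$
(R_\lambda VR_\lambda)(x,y)=\frac1{32\pi^2}\int_{S^2}\int_d^\infty e^{i\lambda\rho}\,V(w(\rho,\omega))\dd\rho\dd\omega.
$$
Each coordinate of $w$ is monotone in $\rho$, so $\rho\mapsto V(w(\rho,\omega))$ has variation at most $3\|\nabla V\|_\infty\operatorname{diam}\supp V$. An integration by parts shows that the kernel is $O(\lambda^{-1})$, uniformly in $x,y$. Thus $\|(VR_\lambda)^2\|\les\lambda^{-1}\|V\|_1$, and the claim is proved.

Now return to the given $V$. Suppose that $\lambda\ge0$, $g\in L^1$, and $g+Vu=0$, where $u=R_\lambda g$. By Lemma \ref{free}(b), $g\in L^1\cap\K$ and $u$ is bounded. If $\lambda=0$, then $u+R_0Vu=0$, and $\langle x\rangle^{-\sigma}u\in L^2$ for $\sigma>\frac12$ because $g\in L^1$. So $u=0$ by Assumption \ref{ass}. If $\lambda>0$, then
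$$
J_\lambda(g)=\im\int u\overline g=-\im\int V|u|^2=0,
$$
all integrals being absolutely convergent. Since $|e^{-\epsilon|x-y|}-1|\le\epsilon|x-y|$, Lemma \ref{free}(a) gives
$$
2\lambda\epsilon\|R_{\lambda+i\epsilon}g\|_2^2=J_{\lambda+i\epsilon}(g)-J_\lambda(g)\le\epsilon\|g\|_1^2.
$$
Letting $\epsilon\to0$, we get $u\in L^2$ by Fatou's lemma. Then $Hu=\lambda^2u$ by Lemma \ref{free}(b), and again $u=0$.

In both cases $g=-Vu=0$. By the Fredholm alternative, $I+VR_\lambda$ is invertible for all $\lambda\ge0$. The inverses are bounded on compact intervals by continuity, and for large $\lambda$ by the formula $(I+A)^{-1}=(I-A)(I-A^2)^{-1}$. Uniform continuity extends the bound to a half-strip.
\end{proof}

\begin{proposition}[Plancherel estimate]\label{planch}
For every bounded Borel function $F$ on $(0,\infty)\cup\{i\mu_1,\dots,i\mu_N\}$,
$$
\|F(\sqrt H)\|_{\B(L^1,L^2)}^2\les\int_0^\infty|F(\lambda)|^2\lambda^2\dd\lambda+\sum_{k=1}^N|F(i\mu_k)|^2.
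$$
\end{proposition}
\begin{proof}
Let $f\in L^1\cap L^2$ with $\|f\|_1=1$, and let $\nu$ be its spectral measure for $H$. Take $z$ in the interior of the half-strip, write $z^2=\tau+i\delta$, and put $g=(I+VR_z)^{-1}f$. By Lemma \ref{free}, $(H-z^2)^{-1}f=R_zg$ and
$$
\int_\R\frac{\delta\dd\nu(t)}{(t-\tau)^2+\delta^2}=\delta\|R_zg\|_2^2=J_z(g)\le|z|\,\|g\|_1^2\les|z|.
$$
The left side is $\pi$ times the Poisson integral of $\nu$. Letting $\delta\to0$ gives $d\nu(\tau)\les\sqrt\tau\dd\tau$ on $(0,\infty)$. Any one fixed $z$ gives $\nu(\{-\mu_k^2\})\les1$. There is no other mass, since $0$ is not an eigenvalue. Now substitute $\tau=\lambda^2$ in $\|F(\sqrt H)f\|_2^2=\int|F(\sqrt\tau)|^2\dd\nu(\tau)$.
\end{proof}

\section{Mihlin multipliers}

We now deduce Theorem \ref{main} from Lemma \ref{speed} and Proposition \ref{planch}. We use the standard identification of $\B(L^1,L^2)$ with the space of kernels $L^\infty_yL^2_x$, and the Calder\'on--Zygmund lemma in the form given by the Whitney cubes of a level set of the maximal function.

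\begin{theorem}[{\cite[Chapter I, \S3 and Chapter VI, \S1]{st1}}]\label{cz}
Let $f\in L^1(\R^3)$ and $\alpha>0$. There are cubes $Q$ with disjoint interiors such that $|f|\le\alpha$ almost everywhere off their union, the cubes $\frac98Q$ have bounded overlap, and
$$
\int_Q|f|\les\alpha|Q|,\qquad\sum_Q|Q|\les\alpha^{-1}\|f\|_1.
$$
All the constants are absolute.
\end{theorem}

We may assume that $\frac32<s\le2$ and $M_s=1$, so that $\|m\|_\infty\les1$. Let $\psi=|\phi|^2/\sum_j|\phi(2^{-j}\cdot)|^2$, which generates a non-negative dyadic partition of unity on $(0,\infty)$, and put
$$
F_j(\lambda)=\psi(\lambda)m(2^j\lambda),\qquad T_j=F_j(2^{-j}\sqrt H),\qquad T^{(n)}=\sum_{|j|\le n}T_j.
$$
Then $\supp F_j\subset[\frac12,4]$ and $\|F_j\|_{H^s}\les1$. The operators $T^{(n)}$ are uniformly bounded on $L^2$ and converge strongly to $T$.

The proof consists of three estimates, followed by one lemma for each part of the theorem.

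\begin{lemma}\label{tail}
Let $F\in H^s$ be supported in $[\frac12,4]$. For all $h,r>0$, the kernel $K$ of $F(\sqrt H/h)$ satisfies
$$
\|\one_{|x-y|>r}K(x,y)\|_{L^\infty_yL^2_x}\les h^{3/2}(1+hr)^{-s}\|F\|_{H^s}.
$$
\end{lemma}
\begin{proof}
Let $\rho=hr$. For $\rho\le1$ this follows from Proposition \ref{planch}, so assume $\rho>1$. With $q$ as in \eqref{q}, consider
$$
q_h(\lambda):=\frac{q(h\lambda)}{q(h)}=\prod_{k=1}^N(\theta_k\lambda^2+1-\theta_k),\qquad\theta_k=\frac{h^2}{h^2+\mu_k^2}\in(0,1).
$$
The coefficients of $q_h$ lie in $[0,1]$, and $q_h(\lambda)\ge16^{-N}$ for real $|\lambda|\ge\frac14$. Hence the even function $G(\lambda)=F(|\lambda|)/q_h(\lambda)$ satisfies $\|\lambda^\ell G\|_{H^s}\les\|F\|_{H^s}$ for $0\le\ell\le2N+1$, uniformly in $h$.

Fix an even $\chi\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$, and define the Schwartz function $G_\rho$ by $\widehat{G_\rho}(t)=\chi(t/\rho)\widehat G(t)$. Then $A(\lambda):=(q_hG_\rho)(\lambda/h)$ belongs to $PW_r$ and vanishes at every $i\mu_k$. By Lemma \ref{speed}, $K$ coincides for $|x-y|>r$ with the kernel of $F(\sqrt H/h)-A(\sqrt H)$. By Proposition \ref{planch}, in which the eigenvalue terms vanish, the $L^\infty_yL^2_x$ norm of that kernel is $\les h^{3/2}\|\lambda q_h(G-G_\rho)\|_2$. Finally, by Plancherel's theorem and the Leibniz rule,
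\begin{align*}
\|\lambda q_h(G-G_\rho)\|_2&\les\sum_{\ell=0}^{2N+1}\big\|\partial_t^\ell\big[(1-\chi(t/\rho))\widehat G\big]\big\|_2
\les\sum_{\ell=0}^{2N+1}\|\partial_t^\ell\widehat G\|_{L^2(|t|\ge\rho/2)}\\
&\les\rho^{-s}\sum_{\ell=0}^{2N+1}\|\lambda^\ell G\|_{H^s}\les\rho^{-s}\|F\|_{H^s}.\qedhere
\end{align*}
\end{proof}

In the next estimate, having the form $Hu$ plays the role of having mean zero.

\begin{lemma}\label{atom}
Let $u\in H^1$ be supported in a ball $B$ of radius $r$, with $Hu\in L^1$. Then
$$
\sum_{j\in\Z}\|T_jHu\|_{L^1(\R^3\setminus2B)}\les\|Hu\|_1+r^{-2}\|u\|_1.
$$
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz and Lemma \ref{tail} on the shells $2^\ell r<|x-y|\le2^{\ell+1}r$. For every $j$ and almost every $y$,
$$
\int_{|x-y|>r}|T_j(x,y)|\dd x\les\sum_{\ell\ge0}(2^{j+\ell}r)^{\frac32-s}\les(2^jr)^{\frac32-s}.
$$
The same holds for $4^{-j}T_jH$, which corresponds to $\lambda^2F_j(\lambda)$. Moreover $T_j(Hu)=(T_jH)u$. Indeed, this is clear when $T_j$ is regarded as acting on $H^{-1}$, and its actions on $H^{-1}$ and $L^1$ agree on the intersection, by mollification. Use the bound for $T_j$ when $2^jr\ge1$ and the bound for $T_jH$ otherwise. The sum is then at most a constant times
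$$
\sum_{2^jr\ge1}(2^jr)^{\frac32-s}\|Hu\|_1+\sum_{2^jr<1}(2^jr)^{\frac72-s}r^{-2}\|u\|_1,
$$
and both series are geometric.
\end{proof}

Any function can be put in this form, up to an error that is controlled in $L^2$.

\begin{lemma}\label{split}
Let $f\in L^1\cap L^2$ and $r>0$. Then $f=Hu+g$, where $u$ is in the domain of $H$, both $u$ and $g$ are supported within distance $r$ of $\supp f$, and
$$
\|g\|_2+r^{-2}\|u\|_2\les r^{-3/2}\|f\|_1.
$$
\end{lemma}
\begin{proof}
Fix a Schwartz function $\eta\in PW_1$ with $\eta(0)=1$, and set
$$
\Phi_r(\lambda)=\begin{cases}\eta(r\lambda),&r\le1,\\ q(\lambda)\eta(r\lambda),&r>1,\end{cases}
\qquad\Psi_r(\lambda)=\frac{1-\Phi_r(\lambda)}{\lambda^2}.
$$
Since $\Phi_r$ is even and $\Phi_r(0)=1$, both functions belong to $PW_r$. Take $g=\Phi_r(\sqrt H)f$ and $u=\Psi_r(\sqrt H)f$. Then $f=Hu+g$, and Lemma \ref{speed} gives the supports.

The functions $\Phi_r(\cdot/r)$ form a bounded set in the Schwartz class, so $|\Phi_r|+r^{-2}|\Psi_r|\les\langle r\lambda\rangle^{-2}$ on $\R$. At $i\mu_k$ the same quantity is $O(1)$ if $r\le1$ and equals $(r\mu_k)^{-2}$ if $r>1$. In either case it is $O(r^{-3/2})$ there. Proposition \ref{planch} now gives the estimate.
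\end{proof}

\begin{lemma}\label{weak}
The operators $T$ and $T^{(n)}$ are of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, uniformly in $n$.
\end{lemma}
\begin{proof}
We treat $T$; the proof for $T^{(n)}$ is identical. Let $f\in L^1\cap L^2$ and $\alpha>0$, and take the cubes of Theorem \ref{cz}. Write $\one_Qf=Hu_Q+g_Q$ by Lemma \ref{split}, with $r=r_Q$ equal to $\frac1{16}$ of the side of $Q$. Then $u_Q$ and $g_Q$ are supported in $\frac98Q$, and
$$
\|g_Q\|_2+r_Q^{-2}\|u_Q\|_2\les\alpha|Q|^{1/2},\qquad\text{hence}\qquad\|Hu_Q\|_1+r_Q^{-2}\|u_Q\|_1\les\alpha|Q|.
$$
Let $g=\one_{\R^3\setminus\bigcup Q}f+\sum_Qg_Q$. By bounded overlap, $\|g\|_2^2\les\alpha\|f\|_1$, and $f=g+\sum_QHu_Q$ with convergence in $L^2$. Let $B_Q$ be the ball circumscribed about $\frac98Q$. Chebyshev's inequality and Lemma \ref{atom} give
$$
|\{|Tf|>\alpha\}|\les\frac{\|Tg\|_2^2}{\alpha^2}+\sum_Q|2B_Q|+\frac1\alpha\sum_Q\|THu_Q\|_{L^1(\R^3\setminus2B_Q)}\les\frac{\|f\|_1}\alpha.
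$$
Thus $T$ extends to a bounded map from $L^1$ to $L^{1,\infty}$. Marcinkiewicz interpolation covers $1<p\le2$. Duality covers the rest, since $T^*=\overline m(\sqrt H)$.
\end{proof}

\begin{lemma}\label{hardy}
If $V\in L^{3/2,\infty}$, then $T(I+VR_0)\in\B(\Hardy,L^1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{weak} and the density of $L^1\cap L^2$, we have $T^{(n)}f\to Tf$ in measure for every $f\in L^1$. By Fatou's lemma it is enough to bound $T^{(n)}(I+VR_0)$ uniformly in $n$. This operator is continuous from $L^1$ to $L^2$. Every $f\in\Hardy$ is an $L^1$-convergent sum $\sum c_ka_k$ of atoms with $\sum|c_k|\les\|f\|_\Hardy$ \cite[Chapter III, \S2]{st2}. So it suffices to consider one atom $a$, that is, a function with
$$
\supp a\subset B(x_0,r),\qquad|a|\le|B(x_0,r)|^{-1},\qquad\int a=0.
$$

Let $v=R_0a$ and $D(x)=r+|x-x_0|$. The size of $a$, and for $|x-x_0|>2r$ its cancellation, give
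$$
|v|\les rD^{-2},\qquad|\nabla v|\les rD^{-3},\qquad|\Delta v|=|a|\les rD^{-4}.
$$
Put $r_\ell=2^\ell r$ and $B_\ell=B(x_0,r_\ell)$. Take a smooth dyadic partition of unity $1=\sum_{\ell\ge0}\beta_\ell$ with $\supp\beta_\ell\subset B_\ell$, $D\sim r_\ell$ on $\supp\beta_\ell$, and $|\nabla^k\beta_\ell|\les r_\ell^{-k}$ for $k\le2$. Then $u_\ell=\beta_\ell v\in H^1$ satisfies
$$
|u_\ell|\les2^{-\ell}r_\ell^{-1},\qquad|\Delta u_\ell|\les2^{-\ell}r_\ell^{-3}.
$$
Since $\|V\|_{L^{6/5}(B_\ell)}\les r_\ell^{1/2}\|V\|_{L^{3/2,\infty}}$, it follows that
$$
r_\ell^{1/2}\|Hu_\ell\|_{6/5}+\|Hu_\ell\|_1+r_\ell^{-2}\|u_\ell\|_1\les2^{-\ell}.
$$
Hence $\|T^{(n)}Hu_\ell\|_1\les2^{-\ell}$: on $2B_\ell$ use H\"older's inequality and the $L^{6/5}$ bound of Lemma \ref{weak}, and off $2B_\ell$ use Lemma \ref{atom}. As $(I+VR_0)a=\sum_\ell Hu_\ell$ in $L^1$, summing in $\ell$ finishes the proof.
\end{proof}

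\begin{lemma}\label{kernel}
Away from the diagonal, $T$ has a kernel $T(x,y)\in L^\infty_yL^{1,\infty}_x$.
\end{lemma}
\begin{proof}
By Lemma \ref{tail}, for every $r>0$,
$$
\sum_{j\in\Z}\|\one_{|x-y|>r}T_j(x,y)\|_{L^\infty_yL^2_x}\les\sum_{j\in\Z}2^{3j/2}(1+2^jr)^{-s}\les r^{-3/2}.
$$
So $T(x,y):=\sum_jT_j(x,y)$ converges off the diagonal, and $Tf(x)=\int T(x,y)f(y)\dd y$ for $f\in L^1\cap L^2$ and almost every $x\notin\supp f$. For almost every $y$, all $r\in2^\Z$, and all $\alpha>0$, Chebyshev's inequality gives
$$
|\{x:|T(x,y)|>\alpha\}|\les r^3+\alpha^{-2}r^{-3}.
$$
The choice $r\sim\alpha^{-1/3}$ makes the right side $O(\alpha^{-1})$.
\end{proof}

Lemmas \ref{weak}, \ref{kernel}, and \ref{hardy} give parts (i), (ii), and (iii) when $M_s=1$, with constants independent of $m$. Theorem \ref{main} follows by homogeneity. \qed

\end{document}
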